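\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,algorithm,algorithmic}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{^{\mathrm{T}}}
\newcommand{\FS}[1]{\|#1\|_{\mathrm{F}}^2}
\newcommand{\TS}[1]{\|#1\|_2^2}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\mA}{\mathbf{A}}\newcommand{\mC}{\mathbf{C}}
\newcommand{\mE}{\mathbf{E}}\newcommand{\mH}{\mathbf{H}}
\newcommand{\mI}{\mathbf{I}}\newcommand{\mM}{\mathbf{M}}
\newcommand{\mU}{\mathbf{U}}\newcommand{\mX}{\mathbf{X}}
\newcommand{\mY}{\mathbf{Y}}\newcommand{\mZ}{\mathbf{Z}}
\newcommand{\mSig}{\bm{\Sigma}}
\newcommand{\ve}{\mathbf{e}}\newcommand{\vp}{\mathbf{p}}
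\newcommand{\vv}{\mathbf{v}}\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}\newcommand{\vz}{\mathbf{z}}

\title{SUBSET SELECTION FOR MATRICES\\ VIA THE PYTHAGOREAN THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Avron and Boutsidis proved that one can select $k\ge n$ columns of an
$n\times m$ matrix of rank $n$, deterministically and in $O(mn^2+mn(m-k))$
operations, so that the squared Frobenius norm of the pseudo-inverse grows by a
factor of at most $(m-n+1)/(k-n+1)$. We give a short proof of their theorem,
operation count included. To remove a column, we clear the matching row of the
pseudo-inverse with a null vector. One orthogonality relation shows that the
result is the new pseudo-inverse and also gives its norm. The proof needs no
determinants, no singular value decomposition and no Sherman--Morrison formula.
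It also yields a sharper spectral norm bound for the same subset.
\end{abstract}

\noindent\textbf{Key words.} Subset selection, greedy removal, pseudo-inverse,
null space.

\noindent\textbf{AMS subject classifications.} 15A09, 15A60, 90C27.

\section{Introduction}

A matrix $\mX\in\R^{n\times m}$ of rank $n<m$ has more columns than it needs to
span $\R^n$. Discarding some of them makes the matrix smaller but brings it
closer to rank deficiency, and the norm of the pseudo-inverse measures the loss.
Write $[m]=\{1,\dots,m\}$, and let $\mX_\cS$ consist of the columns of $\mX$
with indices in $\cS\subseteq[m]$.

\begin{problem}[Subset Selection for Matrices]\label{prob}
Given such an $\mX$ and an integer $k$ with $n\le k\le m$, find a set $\cS$ of
at most $k$ indices such that $\rank(\mX_\cS)=n$ and $\mX_\cS^\dagger$ has the
least possible Frobenius norm (or spectral norm).
\end{problem}

The main theorem of Avron and Boutsidis~\cite[Theorem~3.1]{AB13} states that
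removing columns greedily produces a set of cardinality $k$ with
\begin{equation}\label{eq:main}
\FS{\mX_\cS^\dagger}\le\frac{m-n+1}{k-n+1}\cdot\FS{\mX^\dagger}
\qquad\text{and}\qquad
\TS{\mX_\cS^\dagger}\le\frac{m-n+1}{k-n+1}\cdot n\cdot\TS{\mX^\dagger}.
\end{equation}
The set is found in $O(mn^2+mn(m-k))$ operations, and in $O(mn(m-k))$ if the
rows of $\mX$ are orthonormal. The columns need not be in general position. The
Frobenius norm factor is best possible (see~\cite[Section~1.4.2]{KO25}).

\subsection{Our contributions}

\subsubsection{A Simpler Proof}
A proof of this theorem has four tasks. It must show that a removal preserves
the rank, compute the price of a removal, show that some column is cheap, and
carry out an iteration in $O(mn)$ operations. We settle the first, second and
fourth together, by one elimination step on the pseudo-inverse
(Lemma~\ref{lem:step}). The third task is then the familiar averaging argument.
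Section~\ref{sec:frob} contains the whole proof, and Table~\ref{tab} compares it
with the earlier ones.

\subsubsection{Consequences}
Two short corollaries follow; the main proof uses neither. The same set $\cS$
obeys the better spectral norm bound for which~\cite{AB13} uses a second
algorithm (Corollary~\ref{cor:spec}). A variant of the algorithm attains all
these bounds in a number of operations nearly linear in $m$
(Corollary~\ref{cor:tree}).

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
 & \textbf{Rank and price} & \textbf{A cheap column} & \textbf{$O(mn)$ iteration}\\
\hline\hline
Proof in~\cite{AB13} & SVD and & volume sampling & SVD downdating\\
 & Sherman--Morrison & and Cauchy--Binet & \\
\hline
Gram matrix route & Sherman--Morrison & two trace identities & a further update\\
\hline\hline
Section~\ref{sec:frob} & one elimination step & one trace identity & the same step\\
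\hline
\end{tabular}
\caption{The tools used for each task. The Gram matrix route is described in
Section~\ref{sec:greedy}.}
\label{tab}
\end{table}

\subsection{Related Work}

\subsubsection{Greedy Algorithms}\label{sec:greedy}
Greedy removal was studied by Reeves and Zhe~\cite{RZ99} and by de Hoog and
Mattheij~\cite{HM07}. The bound~\eqref{eq:main} appears in~\cite{HM07}, where,
as noted in~\cite{AB13}, no removal is allowed to lower the rank. To cover every
$\mX$, Avron and Boutsidis obtain a cheap column from an expectation bound for
volume sampling (Lemmas~3.8 and~3.9 and Corollary~3.10 in~\cite{AB13}). Their
operation count rests on the method of Gu and Eisenstat~\cite{GE95} for
downdating the singular value decomposition (SVD).

The shortest earlier route known to us works with the inverse Gram matrix
$\mM=(\mX_\cS\mX_\cS\T)^{-1}$. One rewrites the objective as $\Tr(\mM)$, applies
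the Sherman--Morrison formula, and takes traces to find the price
$\vx_i\T\mM^2\vx_i/(1-\vx_i\T\mM\vx_i)$ of removing column $\vx_i$. Two trace
identities sum the numerators and the denominators, and one averages and
telescopes. Derezi\'nski and Warmuth~\cite[Section~2]{DW18} give this
calculation in randomized form, for all full rank matrices. Evaluating the
prices from $\mM$ costs $O(mn^2)$ per iteration, so a further update must be
derived to reach $O(mn)$. Kozyrev and Osinsky~\cite{KO26} identify greedy
removal as a derandomization of the sampler in~\cite{DW18}, and they already
reach the operation count of~\cite{AB13} without SVD downdating.

We keep the averaging and the telescoping from this route. What we dispense with
is the passage to $\mM$, the inversion formula, the trace identity for the
numerators, and the separate derivation of a fast iteration.

\subsubsection{Pivoting for Column Approximation}
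The closest argument to ours is Osinsky's proof of a bound for low-rank column
approximation~\cite[Theorem~1]{Osi23}. He clears one column of a residual at a
time by a correction orthogonal to the residual, and then uses the Pythagorean
theorem and averaging. That mechanism is his, as is the form of the bound in
Corollary~\ref{cor:spec}. Our observation is that greedy removal is such a
process, with the pseudo-inverse as the residual and with corrections from the
null space. Osinsky maintains an orthonormal basis for the corrections by
Householder reflections, which here would cost $O(m(m-n))$ per step.
Relation~\eqref{eq:key} makes a basis unnecessary.

\subsubsection{Updating the Pseudo-inverse}
Formulas for adding or deleting a column go back to Greville~\cite{Gre60} and
Cline~\cite{Cli64}, and the update in Lemma~\ref{lem:step} is not a new formula.
It appears, for instance, in~\cite[Proposition~2.2]{AS20}, where it is proved by
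inverting a rank-one perturbation of the identity. We verify it by orthogonality
instead, which gives the norm at the same time.

\section{Preliminaries}

\subsection{Basic Notation}
The columns of $\mX$ are $\vx_1,\dots,\vx_m$. The columns of $\mX_\cS$, the rows
of $\mX_\cS^\dagger$ and the entries $v_i$ of a vector $\vv\in\R^\cS$ are all
indexed by $i\in\cS$. The standard basis vectors are $\ve_i$. Operations are
exact arithmetic operations and comparisons.

\subsection{Moore--Penrose Pseudo-inverse}
A matrix $\mA$ with $n$ rows has rank $n$ and pseudo-inverse $\mZ$ if and only
if
\begin{align}
&\mA\mZ=\mI_n, \quad\text{and}\label{eq:P1}\\
&\vv\T\mZ=\bm{0}\quad\text{whenever}\quad\mA\vv=\bm{0}.\label{eq:P2}
\end{align}
Indeed, $\mA^\dagger=\mA\T(\mA\mA\T)^{-1}$ has both properties. Conversely,
\eqref{eq:P2} says that $\mZ=\mA\T\mC$ for some $\mC$, and then~\eqref{eq:P1}
says that $\mA\mA\T$ is invertible with inverse $\mC$.

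\section{Algorithms}

\subsection{Deterministic Greedy Removal (Frobenius norm)}\label{sec:frob}

Algorithm~\ref{alg} keeps the current set $\cS$ and the matrix
$\mZ=\mX_\cS^\dagger$. We write $\vz_i\T$ for row $i$ of $\mZ$, and put
\[
w_i=1-\vz_i\T\vx_i\qquad(i\in\cS).
\]

\begin{algorithm}[ht]
\textbf{Input:} $\mX\in\R^{n\times m}$ of rank $n<m$, and an integer $k$ with
$n\le k\le m$.\\
\textbf{Output:} A set $\cS$ of $k$ column indices.
\begin{algorithmic}[1]
\STATE $\cS\gets[m]$ and $\mZ\gets\mX^\dagger$.
\WHILE{$|\cS|>k$}
\STATE Among the $j\in\cS$ with $w_j>0$, choose one that minimizes
$\TS{\vz_j}/w_j$.
\STATE $\mZ\gets\mZ-(\ve_j-\mZ\vx_j)\,\vz_j\T/w_j$.
\STATE Delete row $j$ from $\mZ$, and delete $j$ from $\cS$.
\ENDWHILE
\RETURN $\cS$
\end{algorithmic}
\caption{Greedy removal by elimination (Theorem~\ref{thm}).}
\label{alg}
\end{algorithm}

Line~3 is the selection rule of~\cite[Algorithm~1]{AB13}, which is written there
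in terms of a thin SVD $\mX_\cS=\mU\mSig\mY$. If $\vy_i$ is column $i$ of $\mY$,
then $\vz_i=\mU\mSig^{-1}\vy_i$, so $\TS{\vz_i}=\TS{\mSig^{-1}\vy_i}$ and
$w_i=1-\TS{\vy_i}$. With ties broken alike, the two algorithms therefore return
the same set.

\begin{theorem}[Avron and Boutsidis]\label{thm}
Let $\mX\in\R^{n\times m}$ have rank $n<m$, and let $n\le k\le m$. Then
Algorithm~\ref{alg} returns a set $\cS$ of cardinality $k$ such that
$\rank(\mX_\cS)=n$ and both bounds in~\eqref{eq:main} hold. It uses
$O(mn^2+mn(m-k))$ operations, and $O(mn(m-k))$ suffice when the rows of $\mX$
are orthonormal.
\end{theorem}

One lemma describes the effect of an iteration.

\begin{lemma}\label{lem:step}
Suppose that $\mX_\cS$ has rank $n$, that $\mZ=\mX_\cS^\dagger$, and that
$w_j>0$. Put
\[
\vp=\ve_j-\mZ\vx_j\qquad\text{and}\qquad\mZ'=\mZ-\vp\,\vz_j\T/w_j .
\]
Then $\mX_{\cS-\{j\}}$ has rank $n$, row $j$ of $\mZ'$ is zero, the other rows
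form $\mX_{\cS-\{j\}}^\dagger$, and $\FS{\mZ'}=\FS{\mZ}+\TS{\vz_j}/w_j$.
\end{lemma}

\begin{proof}
We have $\mX_\cS\vp=\vx_j-\vx_j=\bm{0}$ and $p_j=w_j$. Hence
$\mX_\cS\mZ'=\mI_n$ and row $j$ of $\mZ'$ is zero. By~\eqref{eq:P2},
\begin{equation}\label{eq:key}
\vv\T\vp=v_j\qquad\text{for every null vector $\vv$ of $\mX_\cS$.}
\end{equation}
Null vectors with $v_j=0$ therefore satisfy $\vv\T\mZ'=\bm{0}$. So $\mZ'$
without row $j$ satisfies \eqref{eq:P1} and~\eqref{eq:P2} for
$\mA=\mX_{\cS-\{j\}}$. Finally,
\[
\FS{\mZ'}\overset{(a)}{=}\FS{\mZ}+\TS{\vp}\,\TS{\vz_j}/w_j^2
\overset{(b)}{=}\FS{\mZ}+\TS{\vz_j}/w_j .
\]
Here $(a)$ is the Pythagorean theorem, since $\vp\T\mZ=\bm{0}$
by~\eqref{eq:P2}, and $(b)$ is~\eqref{eq:key} with $\vv=\vp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Consider an iteration that starts with $|\cS|=s>n$, $\rank(\mX_\cS)=n$ and
$\mZ=\mX_\cS^\dagger$. Since
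\begin{equation}\label{eq:sum}
\sum_{i\in\cS}w_i=s-\Tr(\mX_\cS\mZ)=s-n>0,
\end{equation}
line~3 finds an index $j$. Let $c=\TS{\vz_j}/w_j$. Then $c\,w_i\le\TS{\vz_i}$
for every $i\in\cS$, by the choice of $j$ if $w_i>0$ and trivially otherwise.
Summing over $i$ gives
\begin{equation}\label{eq:cheap}
c\le\FS{\mZ}/(s-n).
\end{equation}
By Lemma~\ref{lem:step}, the iteration preserves $\rank(\mX_\cS)=n$ and
$\mZ=\mX_\cS^\dagger$, and it multiplies $\FS{\mZ}$ by at most $(s-n+1)/(s-n)$.
The product of these factors over $s=k+1,\dots,m$ is $(m-n+1)/(k-n+1)$. This is
the first bound in~\eqref{eq:main}. The second follows from
$\TS{\mX_\cS^\dagger}\le\FS{\mX_\cS^\dagger}$ and
$\FS{\mX^\dagger}\le n\TS{\mX^\dagger}$.

As for the cost, forming $\mX^\dagger=\mX\T(\mX\mX\T)^{-1}$ takes $O(mn^2)$
operations, and none if the rows are orthonormal, since then
$\mX^\dagger=\mX\T$. Each of the $m-k$ iterations takes $O(mn)$ operations, for
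$2s$ inner products in $\R^n$, one matrix--vector product and one rank-one
update.
\end{proof}

\subsection{Deterministic Greedy Removal (spectral norm)}

In~\cite[Corollary~3.3]{AB13}, the spectral norm factor is lowered to
$1+n(m-k)/(k-n+1)$ by a second algorithm, whose Frobenius norm guarantee is
weaker. Another use of orthogonality shows that one set meets both bounds.

\begin{corollary}\label{cor:spec}
The set returned by Algorithm~\ref{alg} also satisfies
\[
\TS{\mX_\cS^\dagger}\le\TS{\mX^\dagger}+\frac{m-k}{k-n+1}\cdot\FS{\mX^\dagger}
\le\left(1+\frac{n(m-k)}{k-n+1}\right)\cdot\TS{\mX^\dagger}.
\]
\end{corollary}

\begin{proof}
Pad $\mX_\cS^\dagger$ with zero rows outside $\cS$, and write the result as
$\mX^\dagger+\mE$. It is a right inverse of $\mX$, so $\mX\mE=\bm{0}$, and
$\mE\T\mX^\dagger=\bm{0}$ by~\eqref{eq:P2}. Hence
$\TS{\mX_\cS^\dagger}\le\TS{\mX^\dagger}+\FS{\mE}$ and
$\FS{\mE}=\FS{\mX_\cS^\dagger}-\FS{\mX^\dagger}$. Now apply the first bound
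in~\eqref{eq:main}.
\end{proof}

\subsection{Deterministic Removal by Bisection}

The bounds require only an index that satisfies~\eqref{eq:cheap}, and such an
index can be found without inspecting every column. We use a tree of partial
Gram matrices, a device known from determinantal sampling~\cite{GKMV19} and
sparsification~\cite{SXZ22}. For comparison, the forward algorithm
of~\cite{KO26} attains~\eqref{eq:main} for matrices with orthonormal rows in
$O(mnk)$ operations.

\begin{corollary}\label{cor:tree}
A set with the cardinality, rank and norm guarantees of Theorem~\ref{thm} and
Corollary~\ref{cor:spec} can be found deterministically in
$O(mn^2+n^2(m-k)\log m)$ operations, using $O(mn^2)$ storage.
\end{corollary}

\begin{proof}
In place of $\mZ$, maintain $\mM=\mZ\T\mZ=(\mX_\cS\mX_\cS\T)^{-1}$ and $\mM^2$,
so that $\vz_i=\mM\vx_i$. Since $\vp\T\mZ=\bm{0}$ and $\TS{\vp}=w_j$, removing
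$j$ adds $\vz_j\vz_j\T/w_j$ to $\mM$. Both matrices can thus be updated in
$O(n^2)$ operations. With $s=|\cS|$, $f=\Tr(\mM)=\FS{\mZ}$ and
$\mH=f\mM+(s-n)\mM^2$, put
\[
g_i=f\,w_i-(s-n)\TS{\vz_i}=f-\Tr(\mH\vx_i\vx_i\T).
\]
By~\eqref{eq:sum}, $\sum_{i\in\cS}g_i=0$. Any $j$ with $g_j\ge0$ has $w_j>0$
(if $\vz_j=\bm{0}$, then $w_j=1$) and satisfies~\eqref{eq:cheap}.

Build a balanced binary tree with leaves $[m]$. At each node, store the number
of indices $i\in\cS$ below it and the sum of their matrices $\vx_i\vx_i\T$. All
initialization costs $O(mn^2)$, and the sum of the $g_i$ below a node can be
evaluated in $O(n^2)$. A nonempty internal node with a nonnegative sum has a
nonempty child with a nonnegative sum. Descending from the root therefore
reaches a $j\in\cS$ with $g_j\ge0$. The descent, and the deletion of $j$ from
the nodes on its path, take $O(n^2\log m)$ operations.
\end{proof}

\section{Open Problems and Future Directions}

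Our analysis assumes exact arithmetic. How do rounding errors accumulate in
line~4 of Algorithm~\ref{alg}, compared with SVD downdating? Also, can the
logarithm in Corollary~\ref{cor:tree} be removed, so that $O(mn^2)$
deterministic operations suffice for every $k$?

\end{document}
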